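\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\title[Namikawa-Weyl groups via one-dimensional fibers]{Namikawa-Weyl groups of quiver varieties via one-dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yaochen Wu's theorem on the types of Weyl groups that occur in Namikawa-Weyl groups of affinizations of smooth Nakajima quiver varieties. The restrictions come from counting extensions by simple modules inside one fiber of the resolution. The multiply laced examples come from diagonalizing one matrix.
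\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Namikawa-Weyl groups of conical symplectic singularities}
Let $X$ be a conical symplectic singularity, $\rho:Y\to X$ a projective symplectic resolution, and $L\subset X$ a symplectic leaf of codimension 2. Analytically near a point of $L$, the map $\rho$ is the product of a polydisc with the minimal resolution of a Kleinian singularity \cite{Nam11}. Thus $\rho^{-1}(L)\to L$ is locally trivial, and its fiber is a union of projective lines whose dual graph is a simply laced Dynkin diagram. The image of $\pi_1(L)$ in the automorphism group of this diagram is the \textit{monodromy group} of $L$.

Let $W_L$ be the subgroup of monodromy invariants in the Weyl group of the diagram. The \textit{Namikawa-Weyl group} of $X$ is $\prod_L W_L$ \cite{Nam10}, and the $W_L$ are its \textit{components}. As in \cite{Wu}, the type of a component means the type of the folded diagram. For nontrivial monodromy the convention is
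\[
\mathsf D_{n+1}\rightsquigarrow \mathsf B_n,\qquad
\mathsf A_{2n-1},\,\mathsf A_{2n}\rightsquigarrow \mathsf C_n,\qquad
\mathsf E_6\rightsquigarrow \mathsf F_4,\qquad
\mathsf D_4\rightsquigarrow \mathsf G_2.
\]
Here $\mathsf D_3=\mathsf A_3$. The monodromy group has order 3 or 6 in the last case and order 2 in the others.

\subsection{Quiver varieties}\label{sec:quiver}
Fix a quiver $Q$, with loops allowed, and a framing $w\in\ZZ_{\ge0}^{Q_0}$. Form $Q^\infty$ by adding a vertex $\infty$ and $w_i$ arrows $i\to\infty$ for each $i\in Q_0$. Its double $\overline{Q^\infty}$ has an additional reversed arrow $a^*$ for each arrow $a:t(a)\to h(a)$. The preprojective algebra and the Tits form are
\[
\Pi=\CC\overline{Q^\infty}\Big/\Big(\sum_{a\in Q^\infty}[a,a^*]\Big),\qquad
(\alpha,\beta)=2\sum_i\alpha_i\beta_i-\sum_{a\in\overline{Q^\infty}}\alpha_{t(a)}\beta_{h(a)}.
\]
The form is symmetric and even. If $Q$ is of finite or affine type, its restriction to $\ZZ^{Q_0}$ is positive semidefinite. Otherwise $Q$ is called \textit{wild}.

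We call a finite dimensional $\Pi$-module $M$ \textit{cyclic} if $M_\infty$ is one-dimensional and generates $M$. Let $\alpha$ be a dimension vector with $\alpha_\infty=1$ and restriction $v$ to $Q_0$. The cyclic modules of dimension $\alpha$ have a fine moduli space $Y(\alpha)$, with a tautological family $\V=\bigoplus_i\V_i$ in which $\V_\infty$ is trivial. This is the smooth quiver variety $\M_0^\theta(v,w)$ for one of the generic characters $\theta=\pm(1,\dots,1)$. Semisimplification is a projective morphism $\pi$ from $Y(\alpha)$ to the affine quiver variety. See \cite{King,Nak} for these facts.

The \textit{affinization} $\M_0(v,w)=\Spec\CC[Y(\alpha)]$ is the same for every generic character. When nonempty it is a conical symplectic singularity, resolved by $\rho:Y(\alpha)\to\M_0(v,w)$; see \cite[Section 2.1]{BL}. The map $\rho$ is the first map in the Stein factorization of $\pi$. So a fiber of $\rho$ is a connected component of the projective variety of cyclic modules with given composition factors. The unqualified word \textit{fiber} will mean a fiber of $\rho$, with its reduced structure.

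\subsection{The types that occur for quiver varieties}
For Dynkin quivers, McGerty and Nevins \cite{MN} computed the Namikawa-Weyl group and found that all monodromy is trivial. Our goal is a new proof of the general result of Wu.

\begin{theorem}[{\cite[Theorem 1.14]{Wu}}]\label{main}
The components of the Namikawa-Weyl groups of the varieties $\M_0(v,w)$ have the following properties.
\begin{enumerate}
\item Each of the types $\mathsf A_n,\mathsf B_n,\mathsf D_n,\mathsf E_6,\mathsf E_7,\mathsf E_8,\mathsf G_2$ occurs for some $Q,v,w$.
\item The types $\mathsf C_n$ $(n\ge3)$ and $\mathsf F_4$ never occur.
\item If $Q$ is of finite or affine type, every monodromy group is trivial. In particular, the types $\mathsf B_n$ $(n\ge2)$ and $\mathsf G_2$ occur only for wild $Q$.
\end{enumerate}
\end{theorem}

Wu first reduces to dimension vectors of simple modules, using Maffei's isomorphisms, flatness criteria for the moment map, and the canonical decomposition. The proof then combines the classification of codimension 2 leaves by Bellamy and Schedler \cite{BS}, a slice theorem for quiver varieties, and Kirwan surjectivity in the form given in \cite{MN}. Part (3) is deduced from a study of subgeneric Poisson deformations. Van de Kreeke \cite{vdK} recovers Wu's result from the same classification of leaves, computing the monodromy with an $A_\infty$-functor. That paper also announces an approach of Bellamy and Schedler by variation of GIT, which we have not seen.

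The proof below needs none of these tools. Beyond the setup just recalled, it quotes two results: Crawley-Boevey's computation of $\Ext^1$ over $\Pi$ and, for part (1) only, the McKay correspondence for surfaces.

The closest precedent for the method is Crawley-Boevey's study of Kleinian exceptional fibers through socles of cyclic modules \cite{CB}, which is the model for Corollary \ref{isolated}. For vertex simples, the Grassmannians of Lemma \ref{hecke} are the familiar ones of Lusztig \cite{Lus} and Nakajima \cite{Nak}, and removing a rigid simple is a form of reflection functor. We apply these ideas to arbitrary simple modules. From \cite{Wu} we take the idea of testing a folding against tautological line bundles, and the quivers used for $\mathsf B_n$ and $\mathsf G_2$; the latter is attributed there to Nakajima.

\subsection{Structure of the paper}
Section \ref{sec:ext} constructs Grassmannians inside the fibers. Section \ref{sec:fibers} exploits the fact that only points and lines among them fit in a one-dimensional fiber, and proves parts (2) and (3) of Theorem \ref{main}. Section \ref{sec:examples} proves part (1).

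\section{More on cyclic modules}\label{sec:ext}
In this section $S$ is a simple module with $S_\infty=0$, and $\beta=\dim S$ is its dimension vector. Note that a proper submodule of a cyclic module vanishes at $\infty$, and the quotient by it is cyclic. We write $\hom$ and $\ext$ for the dimensions of $\Hom_\Pi$ and $\Ext^1_\Pi$.

\subsection{Crawley-Boevey's formula}
The following holds for every quiver.

\begin{proposition}[{\cite[Lemma 1]{CB}; \cite[proof of Proposition 2.6]{CBK}}]
For finite dimensional $\Pi$-modules $N,M$ there is a natural complex
\begin{equation}\label{complex}
\bigoplus_i\Hom_\CC(N_i,M_i)\to
\bigoplus_{a\in\overline{Q^\infty}}\Hom_\CC(N_{t(a)},M_{h(a)})\to
\bigoplus_i\Hom_\CC(N_i,M_i),
\end{equation}
with differentials linear in the matrices of $N$ and $M$, whose cohomology groups are $\Hom(N,M)$, $\Ext^1(N,M)$ and $\Hom(M,N)^*$. In particular,
\[\ext(N,M)=\hom(N,M)+\hom(M,N)-(\dim N,\dim M).\]
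\end{proposition}

A cyclic module $N$ has no nonzero map to $S$, so
\begin{equation}\label{extcyclic}
\ext(N,S)=\hom(S,N)-(\dim N,\beta).
\end{equation}
For a simple module $T\not\cong S$ we get
\begin{equation}\label{extsimple}
\ext(T,S)=\ext(S,T)=-(\dim T,\beta),\qquad \ext(S,S)=2-(\beta,\beta).
\end{equation}
Since the form is even, either $(\beta,\beta)=2$, or $(\dim T,\beta)\le0$ for \textit{all} simple $T$, including $S$.

\subsection{Grassmannians of extensions}
Let $P=\Pi e_\infty$ be the projective module at $\infty$. Each cyclic module $M$ is isomorphic to $P/I$ for a unique $I$, the annihilator of $M_\infty$ in $P$.

\begin{lemma}\label{hecke}
Let $U\subset Y(\gamma)$ be either a point or a locally closed subvariety on which $\Hom(S,-)$ vanishes. The spaces $\Ext^1(N,S)$, $N\in U$, form a vector bundle $\E$. For $k\ge1$ there is an injective morphism
\[\eta:\Gr(k,\E)\to Y(\gamma+k\beta)\]
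onto the set of cyclic modules having a submodule $S^{\oplus k}$ with quotient in $U$. The family $\eta^*\V$ is an extension of the pullback of $\V|_U$ by $S\otimes\mathcal T^*$, where $\mathcal T$ is the tautological subbundle of rank $k$.
\end{lemma}

\begin{proof}
The outer cohomology groups of \eqref{complex} for $(N,S)$ have constant dimension on $U$, so $\E$ is a vector bundle. Write $N=P/J$. Since $\Hom(P,S)=0$, we have $\Ext^1(N,S)=\Hom(J,S)$. An extension of $N$ by $S^{\oplus k}$ is thus the pushout along a map $J\to S^{\oplus k}$. It is cyclic exactly when this map is onto, that is, when its $k$ components are linearly independent. It is then $P/I$, where $I$ is the kernel, and $I$ and the span of the components determine each other.

The universal extension by $S\otimes\mathcal T^*$, which exists because $\Hom(N,S)=0$, therefore defines a morphism $\eta$ with the stated image, injective for each fixed $N$. If $\Hom(S,N)=0$, then $S^{\oplus k}$ is the sum of all copies of $S$ in the extension, so the extension also determines $N$.
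\end{proof}

Suppose $M$ lies in a fiber $F$ and contains $S^{\oplus k}$. For $U=\{M/S^{\oplus k}\}$ the image of $\eta$ is connected, contains $M$, and is contracted by $\pi$. So it lies in $F$, and
\begin{equation}\label{bound}
0\le k\big(\ext(M/S^{\oplus k},S)-k\big)\le\dim F.
\end{equation}

\subsection{Degrees of curves}
The \textit{degree} of an irreducible projective curve $C\subset Y(\alpha)$ is the vector
\[\deg C=(c_1(\V_i)\cdot C)_{i\in Q_0}\in\ZZ^{Q_0}.\]
If $N=P/J$ is cyclic and $\ext(N,S)=2$, we call the image of $\Gr(1,\Ext^1(N,S))=\mathbb P^1$ the \textit{$S$-line with base $N$}. By Lemma \ref{hecke} its degree is $\beta$. A line determines its base, because two distinct points $P/I$, $P/I'$ on it satisfy $I+I'=J$.

\section{One-dimensional fibers}\label{sec:fibers}
We remove submodules common to all points of a fiber until every component is a line. The restrictions on monodromy then follow from a single count.

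\subsection{Removing a simple submodule}

\begin{lemma}\label{socle}
Let $F\subset Y(\alpha)$ be a fiber which is a point or a reducible curve. Let $S$ be a proper simple submodule of some module in $F$, let $\beta=\dim S$, and suppose that
\[c:=2+(\alpha-\beta,\beta)>0.\]
Then every cyclic module $M$ with the same composition factors as the modules in $F$ contains $S^{\oplus c}$. If $M\in F$, this submodule is unique, and
\[\hom(S,M/S^{\oplus c})=0,\qquad \ext(M/S^{\oplus c},S)=c.\]
\end{lemma}

\begin{proof}
\textit{Case 1: $(\beta,\beta)=2$.} Here $c=(\alpha,\beta)$. Let $S^{\oplus k}$ be the sum of all copies of $S$ in $M$. By \eqref{extcyclic}, $k-c=\ext(M,S)\ge0$. Since $\ext(S,S)=0$, we have $\hom(S,M/S^{\oplus k})=0$, and so $\ext(M/S^{\oplus k},S)=2k-c$. If $M\in F$, then \eqref{bound} gives $k(k-c)\le1$. As $c\ge1$, this forces $k=c$.

\textit{Case 2: $(\dim T,\beta)\le0$ for all simple $T$.} Let $n$ be the multiplicity of $S$ in $M$, and let $K/K'\cong S$ be its topmost occurrence in a composition series. The cyclic module $M/K'$ is a nonsplit extension of $M/K$ by $S$, and $\hom(S,M/K)=0$. So $-(\dim M/K,\beta)\ge1$ by \eqref{extcyclic}. On the other hand,
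\[1\ge 2-c=-(\dim M/K,\beta)-(\dim K',\beta).\]
Hence $c=1$, and $(\dim T,\beta)=0$ for every composition factor $T$ of $K'$. By \eqref{extsimple}, there are no extensions in either direction between $S$ and the other simple modules occurring in $K$. Thus $K$ has a direct summand $K_S$ of length $n$ with all factors $S$. In particular $S\subset M$. If $n=1$, the remaining claims follow from \eqref{extcyclic}.

Suppose $n\ge2$, and let $M\in F$. For any copy of $S$ in $M$, the image of $K_S$ in $M/S$ is nonzero, so $\hom(S,M/S)\ge1$. Then $\ext(M/S,S)=2$ by \eqref{extcyclic} and \eqref{bound}. The copies of $S$ in $M$ therefore correspond bijectively to the $S$-lines through $M$. The copies form a nonempty projective space, while the lines, being components of $F$, are finite in number. So every point of $F$ lies on exactly one $S$-line. Since $F$ is connected, it is a single line, contrary to the hypothesis.
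\end{proof}

\begin{corollary}\label{remove}
In the situation of Lemma \ref{socle}, the map $q:M\mapsto M/S^{\oplus c}$ is an isomorphism of $F$ onto a fiber in $Y(\alpha-c\beta)$. It takes components of equal degree to components of equal degree.
\end{corollary}

\begin{proof}
Since $\hom(S,M)=c$ is constant on $F$, the map $q$ is a morphism. Its image lies in the open subset $U$ of a fiber of $\pi$ on which $\Hom(S,-)$ vanishes. On $U$ the bundle $\E$ has rank $c$, so Lemma \ref{hecke} gives an injective morphism $\eta$ from $\Gr(c,\E)=U$ to a fiber of $\pi$, with $\eta q=\mathrm{id}_F$. Hence $q(F)=\eta^{-1}(F)$ is open in $U$ and isomorphic to $F$. Being also projective and connected, it is a fiber.

Let $C\subset F$ be an irreducible curve and $d=\deg q(C)$. Taking degrees in \eqref{complex} shows that $\E$ has degree $(d,\beta)$ on $q(C)$. By Lemma \ref{hecke},
\[\deg C=d-(d,\beta)\beta.\]
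This linear function of $d$ has determinant $1-(\beta,\beta)$, which is odd. So $\deg C$ determines $d$.
\end{proof}

Call a cyclic module \textit{isolated} if it forms a fiber by itself.

\begin{corollary}\label{isolated}
An isolated module $N$ is the only cyclic module with its composition factors.
\end{corollary}

\begin{proof}
We use induction on the length, the case of simple $N$ being clear. Let $S$ be a proper simple submodule. Then $\ext(N/S,S)=1$ by \eqref{bound}, so \eqref{extcyclic} gives $c>0$ in Lemma \ref{socle}. By Corollary \ref{remove}, $N/S^{\oplus c}$ is isolated. Any cyclic $N'$ with the same factors as $N$ contains $S^{\oplus c}$, and $N'/S^{\oplus c}\cong N/S^{\oplus c}$ by induction. Since $\ext(N/S^{\oplus c},S)=c$, the Grassmannian of such cyclic extensions is a point. So $N'\cong N$.
\end{proof}

\subsection{Components of equal degree}

\begin{proposition}\label{key}
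Suppose a one-dimensional fiber $F\subset Y(\alpha)$ has two distinct components $C,C'$ of equal degree. Then $Q$ is wild, and at most two other components of $F$ meet $C\cup C'$.
\end{proposition}

\begin{proof}
By Corollary \ref{remove} and induction on $\sum_i\alpha_i$, we may assume that $(\alpha-\dim S,\dim S)\le-2$ for every proper simple submodule $S$ of every $M\in F$. Since $\ext(M/S,S)\le2$ by \eqref{bound}, formula \eqref{extcyclic} then gives
\begin{equation}\label{two}
(\alpha-\dim S,\dim S)=-2,\qquad\hom(S,M/S)=0,\qquad\ext(M/S,S)=2.
\end{equation}

\textit{Step 1. The components are lines for pairwise nonisomorphic simple modules.}
Let $D$ be a component, and choose $M\in D$ on no other component. As $F$ is not a point, $M$ is not simple, so it has a proper simple submodule $S_D$. By \eqref{two}, $D$ is the $S_D$-line with base $N_D=M/S_D$. Put $\beta_D=\dim S_D=\deg D$.

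The module $N_D$ is isolated. Otherwise its fiber would contain an irreducible locally closed curve $U\ni N_D$ on which $\Hom(S_D,-)$ vanishes, and Lemma \ref{hecke} would inject the surface $\Gr(1,\E)$ into $F$. Now $S_D$ determines the composition factors of $N_D$. By Corollary \ref{isolated} it determines $N_D$, and hence $D$.

\textit{Step 2. If distinct components $D,E$ meet, then $(\beta_D,\beta_E)\le-1$.}
A common point contains both $S_D$ and $S_E$, so $S_E$ embeds in $N_D$. Since $N_D$ is isolated, \eqref{bound}, \eqref{extcyclic} and \eqref{two} give
\[1=\ext(N_D/S_E,S_E)\ge-(\alpha-\beta_D-\beta_E,\beta_E)=2+(\beta_D,\beta_E).\]

\textit{Step 3. The count.}
Let $\beta=\beta_C=\beta_{C'}$. As $S_C\not\cong S_{C'}$, we have $(\beta,\beta)\le0$ by \eqref{extsimple}. Some component $D\ne C$ meets $C$, and $(\beta_D,\beta)\ne0$ by Step 2. So the Tits form is not positive semidefinite on $\ZZ^{Q_0}$, and $Q$ is wild.

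Finally, \eqref{two} says that
\[2=\sum_T-(\dim T,\beta),\]
where $T$ runs over the composition factors of $N_C$ with multiplicity. All terms are nonnegative because $(\beta,\beta)\le0$. By Step 1, the modules $S_D$ with $D\ne C$ are distinct factors of $N_C$. By Step 2, each $D\ne C,C'$ that meets $C$ or $C'$ contributes at least 1. So there are at most two such $D$.
\end{proof}

\subsection{Restrictions on monodromy}

\begin{proof}[Proof of Theorem \ref{main}, parts (2) and (3)]
Let $F$ be the fiber over a point of a codimension 2 leaf. Transporting a component of $F$ along a path in the leaf does not change its homology class in $Y(\alpha)$. So monodromy preserves degrees. If the monodromy is nontrivial, two distinct components have equal degree, and $Q$ is wild by Proposition \ref{key}. This proves (3).

For type $\mathsf C_n$ with $n\ge3$ or type $\mathsf F_4$, the monodromy would reverse a chain of components $C_1,\dots,C_r$ with $r\ge5$. Then $C_2$ and $C_{r-1}$ would have equal degree, while the three other components $C_1,C_3,C_r$ meet their union. This contradicts Proposition \ref{key} and proves (2).
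\end{proof}

\section{Examples}\label{sec:examples}
It remains to realize the types in part (1) of Theorem \ref{main}.

\subsection{Kleinian singularities}
Let $\widehat\Delta$ be the extended diagram of a simply laced Dynkin diagram $\Delta$, and $\delta$ its minimal positive imaginary root. View $\widehat\Delta$ as a quiver $Q^\infty$, with $\infty$ the extending vertex, and put $\widetilde\Sigma=Y(\delta)$. We use the McKay correspondence in the following form.

\begin{theorem}[{\cite{Kro,CS}; \cite[Theorem 2]{CB}}]\label{mckay}
The variety $\widetilde\Sigma$ is the minimal resolution of the Kleinian singularity $\Sigma$ of type $\Delta$. For a vertex $i$ of $\Delta$, the modules containing the one-dimensional simple module at $i$ form an exceptional curve. This identifies $\Delta$ with the dual graph of the exceptional fiber.
\end{theorem}

The affinization of $\widetilde\Sigma$ is $\Sigma$, whose only codimension 2 leaf is a point. Its Namikawa-Weyl group therefore has type $\Delta$. This realizes all simply laced types.

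\subsection{Types $\mathsf B_n$ and $\mathsf G_2$}
Choose vertices $1,\dots,m$ of $\Delta$ in one of two ways:
\begin{itemize}
\item $\Delta=\mathsf D_{n+1}$ with $n\ge2$, and the $m=2$ ends of the fork (for $\mathsf D_3=\mathsf A_3$, the two ends of the chain);
\item $\Delta=\mathsf D_4$, and its $m=3$ ends.
\end{itemize}
These vertices have $\delta_j=1$ and the same neighbors in $\widehat\Delta$. Orient their edges away from them. The symmetric group $\mathfrak S_m$ then acts on $\widetilde\Sigma$, and by Theorem \ref{mckay} it permutes the exceptional curves as it permutes the vertices.

Define a new quiver $Q^\infty$ by replacing the vertices $1,\dots,m$ with a single vertex $o$, which has one loop $x$ and one arrow $a_l$ to each of their neighbors $l$. Let $\alpha_o=m$, and let $\alpha$ agree with $\delta$ elsewhere.

\begin{proposition}\label{examples}
The affinization $X$ of $Y(\alpha)$ has a codimension 2 leaf with diagram $\Delta$ and monodromy group $\mathfrak S_m$.
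\end{proposition}

\begin{proof}
We diagonalize $x$, as in the construction of the Calogero-Moser system \cite{KKS}. The discriminant of $x$ is a regular function on $Y(\alpha)$, hence on $X$. Let $Y^\circ$ and $X^\circ$ be the loci where it is nonzero. For $M\in Y^\circ$, number the eigenvalues $t_1,\dots,t_m$ of $x$, and let $p_j$ be the projections onto the eigenlines.

The preprojective relation at $o$ is $[x,x^*]=z$, where $z=\sum_la_l^*a_l$. It holds if and only if
\begin{equation}\label{diagonal}
p_jzp_j=0\ \text{ for all }j,\qquad
x^*=\sum_js_jp_j+\sum_{j\ne k}\frac{p_jzp_k}{t_j-t_k}
\end{equation}
for some scalars $s_j$, which are then unique. Place the $j$th eigenline at the vertex $j$ of $\widehat\Delta$, with maps $a_lp_j$ and $p_ja_l^*$. The first equations in \eqref{diagonal} are the preprojective relations at $1,\dots,m$. The relations at the other vertices are unchanged, since $\sum_jp_j=1$.

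Thus a module with numbered distinct eigenvalues is the same as a module of dimension $\delta$ over the preprojective algebra of $\widehat\Delta$, together with a point of the connected affine variety
\[Z=\{(t,s)\in\CC^m\times\CC^m\mid t_j\ne t_k\text{ for }j\ne k\}.\]
The two modules have the same submodules: each $p_j$ is a polynomial in $x$, while $x$ and $x^*$ are expressed through $p_j,a_l,a_l^*$. So one is cyclic if and only if the other is. These constructions work in families. Forgetting the numbering, and then taking global functions, we obtain
\[Y^\circ\cong(\widetilde\Sigma\times Z)/\mathfrak S_m,\qquad
X^\circ\cong(\Sigma\times Z)/\mathfrak S_m,\]
where $\mathfrak S_m$ acts diagonally, and freely on $Z$.

The singular locus of $X^\circ$ is therefore $Z/\mathfrak S_m$, with transverse singularity $\Sigma$. Since $Z$ is connected, the monodromy along this locus is the whole group $\mathfrak S_m$. The locus shares a dense Zariski open subset with a codimension 2 leaf of $X$. The inclusion of a dense Zariski open subset in a smooth connected variety is surjective on fundamental groups, so this leaf has monodromy group $\mathfrak S_m$ as well.
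\end{proof}

The two choices in Proposition \ref{examples} give components of type $\mathsf B_n$, $n\ge2$, and $\mathsf G_2$. This completes the proof of Theorem \ref{main}.

\end{document}
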